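\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\D{\mathbb D}
\newcommand\Berg{{\mathfrak B}^2}
\newcommand\Dir{{\mathcal D}^2}
\newcommand\Hol{{\mathcal H}ol(\D)}
\let\phi=\varphi

\title{\bf An elementary proof of the comparison theorem for singular numbers
of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof, by linear algebra, of the
theorem of Lef\`evre, Li, Queff\'elec and Rodr\'iguez-Piazza which compares the
products of the approximation numbers of a composition operator on the Bergman,
Hardy and Dirichlet spaces. We also find the exact exponential factor needed
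when the symbol does not fix the origin.
\medskip

\noindent{\bf MSC 2020} primary: 47B33; secondary: 15A42; 47B06
\smallskip

\noindent{\bf Key-words} approximation numbers; Bergman space; composition
operator; Dirichlet space; Hardy space; triangular matrix

\section{Introduction}

An analytic self-map $\phi$ of the unit disk $\D$ defines a composition operator
$C_\phi f=f\circ\phi$, which can be considered on the Dirichlet space $\Dir$, on
the Hardy space $H^2$ and on the Bergman space $\Berg$. Compactness and
membership in a Schatten class pass from each of these spaces to the next.
P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'iguez-Piazza explained this by
an inequality between approximation numbers
(\cite[Theorems~3.1 and~3.12]{LLQR}): if $\phi(0)=0$, then, for all $n\geq1$:
\begin{equation}\label{main}
\prod_{j=1}^n a_j^{\Berg}(C_\phi)\leq\prod_{j=1}^n a_j^{H^2}(C_\phi)
\leq\prod_{j=1}^n a_j^{\Dir}(C_\phi)\,.
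\end{equation}

Behind \eqref{main} is the fact that such products do not increase when a
lower-triangular matrix $A$ is replaced by $D^{-1}AD$, with $D$ diagonal,
positive and non-decreasing. For $n=1$ this is a theorem of Kacnel'son
\cite{Kac}, which Chalendar and Partington applied to composition operators and
extended to Schatten norms (\cite{CP1}, \cite{CP2}); see \cite{LLQR2} and
\cite{CDS} for later uses. For general $n$, we know of two proofs, both in
\cite{LLQR}. The first shows, through a variational formula, that
$z\mapsto\prod_{j\leq n}a_j(D^{-z}AD^z)$ is subharmonic, and applies a maximum
principle for unbounded domains. The second passes to the $n$-th exterior power,
checks that triangularity survives there, and appeals to Kacnel'son's theorem.
\smallskip

We show in Section~\ref{comparison} that complex analysis, exterior powers and
Kacnel'son's theorem can all be dispensed with. For a finite matrix and real
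$t\geq0$, the function $F(t)=\prod_{j\leq n}a_j(D^{-t}AD^t)$ is bounded, and one
matrix identity gives $F(t)^2\leq F(0)F(2t)$. Taking suprema, we get
$\sup F\leq F(0)$. This treats all $n$ at once, and no compactness is needed.

The family $D^{-t}AD^t$, its boundedness, and the translation from function
spaces to matrices are taken from \cite{LLQR}. The inequality
$F(t)^2\leq F(0)F(2t)$ is also known in matrix analysis. It is a case of a
log-convexity property proved by Bourin and Lee (\cite[Section~4]{BL}), who note
that exterior powers can be avoided, and who combine log-convexity with
boundedness to obtain inequalities of Araki type. The similarity trick behind it
appears in Pedersen's proof of the L\"owner--Heinz inequality \cite{Ped}. Our
observation is that this one inequality, which we prove in a few lines, suffices
for \eqref{main}.
\smallskip

In the January 2020 version of \cite{LLQR}, Theorem~3.1 is stated for every
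symbol, but its proof (Theorem~3.12 there) assumes $\phi(0)=0$. Without this
assumption \eqref{main} is false. We prove in Section~\ref{general} that, for an
arbitrary symbol, each inequality holds with the factor
$\big(\frac{1+|\phi(0)|}{1-|\phi(0)|}\big)^{n/2}$, and that no factor of smaller
order will do. That section is not used for \eqref{main}.

\section{Notation and background}

\subsection{Weighted spaces}

A \emph{weight} is a sequence $\beta=(\beta_k)_{k\geq0}$ of positive numbers
with $\liminf\beta_k^{1/k}\geq1$. The Hilbert space $H^2(\beta)$ consists of the
functions $f(z)=\sum c_kz^k$ such that $\|f\|^2=\sum\beta_k|c_k|^2<\infty$. It
embeds continuously in $\Hol$, the space of analytic functions on $\D$ with
locally uniform convergence. The spaces $\Berg$, $H^2$ and $\Dir$ correspond
respectively to:
\[
\beta_k=1/(k+1)\,,\qquad\beta_k=1\,,\qquad\beta_k=\max(1,k)\,.
\]
Thus $\|f\|_{\Berg}^2$ is the mean of $|f|^2$ over $\D$, and
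$\|f\|_{\Dir}^2=|f(0)|^2+\|f'\|_{\Berg}^2$. A \emph{symbol} is a non-constant
analytic map $\phi\colon\D\to\D$, and $M_w$ denotes multiplication by $w$.

Let $T$ be a continuous linear map of $\Hol$, for instance $M_wC_\phi$, and
write $T(z^j)=\sum_i t_{ij}z^i$. In the orthonormal basis
$(z^k/\sqrt{\beta_k})$ of $H^2(\beta)$, its matrix is:
\begin{equation}\label{matrix}
\Big(t_{ij}\sqrt{\beta_i/\beta_j}\,\Big)_{i,j\geq0}\,.
\end{equation}
If this matrix is bounded on $\ell_2$, the operator it defines on $H^2(\beta)$
agrees with $T$ on polynomials, hence everywhere.

\subsection{Approximation numbers}

For a bounded operator $T$ between Hilbert spaces, we set:
\[
a_j(T)=\inf_{{\rm rank}\,R<j}\|T-R\|\qquad\text{and}\qquad
\Pi_n(T)=a_1(T)\cdots a_n(T)\,.
\]
A superscript indicates the space on which $T$ acts, and these numbers are
$+\infty$ if $T$ is not bounded there. We use three standard facts (see
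\cite{Pie}).
\begin{itemize}
\item[(A)] We have $a_j(T^*)=a_j(T)$, $|a_j(T)-a_j(S)|\leq\|T-S\|$ and
$a_j(XTY)\leq\|X\|\,a_j(T)\,\|Y\|$. In particular, restricting or compressing
$T$ to subspaces does not increase $a_j(T)$.
\item[(B)] In finite dimension, the $a_j(T)^2$ are the eigenvalues of $T^*T$.
So if $T$ acts between two $n$-dimensional spaces, then $|\det T|=\Pi_n(T)$ in
orthonormal bases.
\item[(C)] For any bounded $T$, we have
$a_j(T)=\sup_{\dim E=j}\,\min_{x\in E,\,\|x\|=1}\|Tx\|$.
\end{itemize}
For $p>0$, $T$ is in the Schatten class $S_p$ when $\sum_j a_j(T)^p<\infty$.

\section{Comparison of the products}\label{comparison}

\subsection{Main result}

\begin{theorem}\label{theo main}
Let $\phi$ be a symbol and $n\geq1$.
\begin{itemize}
\item[$1)$] If $\phi(0)=0$, then
$\Pi_n^{\Berg}(C_\phi)\leq\Pi_n^{H^2}(C_\phi)\leq\Pi_n^{\Dir}(C_\phi)$.
\item[$2)$] In general, with
$\kappa=\big(\frac{1+|\phi(0)|}{1-|\phi(0)|}\big)^{1/2}$, we have:
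\begin{equation}\label{kappa}
\Pi_n^{\Berg}(C_\phi)\leq\kappa^n\,\Pi_n^{H^2}(C_\phi)\qquad\text{and}\qquad
\Pi_n^{H^2}(C_\phi)\leq\kappa^n\,\Pi_n^{\Dir}(C_\phi)\,.
\end{equation}
\end{itemize}
\end{theorem}

The qualitative statement \cite[Corollary~3.2]{LLQR} follows in the usual way.

\begin{corollary}\label{coro}
For every symbol $\phi$ and every $p>0$, the compactness of $C_\phi$ and its
membership in $S_p$ each pass from $\Dir$ to $H^2$, and from $H^2$ to $\Berg$.
\end{corollary}

\begin{proof}
Let $u_j$ be $a_j(C_\phi)$ on the larger space and $v_j$ be
$\kappa\,a_j(C_\phi)$ on the smaller one, so that
$u_1\cdots u_n\leq v_1\cdots v_n$ for all $n$. If $v_n\to0$, then
$u_n\leq(v_1\cdots v_n)^{1/n}\to0$. Moreover, as long as $u_n>0$, the inequality
$x-1\geq\log x$ and a summation by parts give:
\[
\sum_{j=1}^n(v_j^p-u_j^p)\geq p\sum_{j=1}^n u_j^p\log\frac{v_j}{u_j}\geq0\,,
\]
because $(u_j^p)$ is non-increasing and the partial sums of $\log(v_j/u_j)$ are
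non-negative.
\end{proof}

\subsection{Diagonal conjugation of matrices}

We consider matrices $A=(\alpha_{ij})$ and positive numbers $d_i$ such that:
\begin{equation}\label{triang}
d_i<d_j\quad\Longrightarrow\quad\alpha_{ij}=0\,.
\end{equation}
This condition, used in \cite{LLQR} and \cite{LLQR2}, holds when $A$ is
lower-triangular and $(d_i)$ is non-decreasing. We write $D={\rm diag}\,(d_i)$.
Everything rests on the following lemma.

\begin{lemma}\label{key}
If the $N\times N$ matrix $A$ satisfies \eqref{triang}, then
$\Pi_n(D^{-1}AD)\leq\Pi_n(A)$ for $1\leq n\leq N$.
\end{lemma}

\begin{proof}
For $t\geq0$, set $A(t)=D^{-t}AD^t$ and $F(t)=\Pi_n\big(A(t)\big)$. By
\eqref{triang}, the entries $\alpha_{ij}(d_j/d_i)^t$ of $A(t)$ have modulus at
most $|\alpha_{ij}|$, so $M=\sup_{t\geq0}F(t)$ is finite. It is enough to show
that:
\begin{equation}\label{doubling}
F(t)^2\leq F(0)\,F(2t)\,,
\end{equation}
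for then $M^2\leq F(0)\,M$, and hence $F(1)\leq M\leq F(0)$.

To prove \eqref{doubling}, we may assume that $F(t)>0$. We have:
\[
A(2t)^*A=D^{2t}A^*D^{-2t}A=D^t\,\big[A(t)^*A(t)\big]\,D^{-t}\,.
\]
So $A(2t)^*A$ has $n$ independent eigenvectors with the non-zero eigenvalues
$a_j\big(A(t)\big)^2$, $1\leq j\leq n$. It maps their span $E$ onto itself, with
determinant $F(t)^2$, and this map factors through an $n$-dimensional space:
\[
E\xrightarrow{\quad A\quad}AE\xrightarrow{\ A(2t)^*\ }E\,.
\]
By (B) and (A), in orthonormal bases of $E$ and $AE$, the determinants of the
two factors have modulus at most $F(0)$ and $F(2t)$ respectively. This gives
\eqref{doubling}.
\end{proof}

Truncation now yields Kacnel'son's theorem together with its extension
\cite[Theorem~3.9]{LLQR}, in which $A$ was assumed compact.

\begin{theorem}\label{theo operators}
Let $A=(\alpha_{ij})_{i,j\geq0}$ be bounded on $\ell_2$ and satisfy
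\eqref{triang}. Then the matrix $B=D^{-1}AD=(\alpha_{ij}d_j/d_i)$ is bounded on
$\ell_2$, and $\Pi_n(B)\leq\Pi_n(A)$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Let $A_N$ and $B_N$ be the upper left $N\times N$ corners of $A$ and $B$,
completed by zeros. By Lemma~\ref{key} and (A), we have, for $N\geq n$:
\[
\Pi_n(B_N)\leq\Pi_n(A_N)\leq\Pi_n(A)\,.
\]
The case $n=1$ shows that $B$ is bounded. Hence $B_N\to B$ pointwise, and so
uniformly on the unit sphere of any finite-dimensional subspace. By (C),
$a_j(B)\leq\liminf_N a_j(B_N)$ for each $j$, and therefore
$\Pi_n(B)\leq\Pi_n(A)$.
\end{proof}

\subsection{Application to weighted spaces}

We obtain the general form of the comparison theorem
(\cite[Theorems~3.12 and~3.13]{LLQR}).

\begin{theorem}\label{theo weights}
Let $\beta$ and $\gamma$ be weights such that $(\beta_k/\gamma_k)$ is
non-decreasing, and let $T$ be a continuous linear map of $\Hol$ with
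$t_{ij}=0$ for $i<j$. Then, for all $n\geq1$:
\[
\Pi_n^{H^2(\gamma)}(T)\leq\Pi_n^{H^2(\beta)}(T)\,.
\]
This applies to $T=M_wC_\phi$ whenever $w\in\Hol$ and $\phi(0)=0$.
\end{theorem}

\begin{proof}
We may assume that $T$ is bounded on $H^2(\beta)$. Let $A$ be its matrix there,
and $d_k=\sqrt{\beta_k/\gamma_k}$. Then \eqref{triang} holds, and by
\eqref{matrix} the matrix of $T$ on $H^2(\gamma)$ is $D^{-1}AD$. So
Theorem~\ref{theo operators} applies. Finally, if $\phi(0)=0$, then $w\phi^j$
vanishes at $0$ to order at least $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo main}, $1)$]
Take $T=C_\phi$. The quotient $\beta_k/\gamma_k$ is $k+1$ for the pair
$(H^2,\Berg)$ and $\max(1,k)$ for the pair $(\Dir,H^2)$. Both are
non-decreasing.
\end{proof}

\noindent{\bf Remark.} This proof is unchanged if $\Dir$ is given the equivalent
weight $k+1$. Also, the argument of Corollary~\ref{coro} applies, with
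$\kappa=1$, in the setting of Theorem~\ref{theo weights}, and
$u_{2n}^{2n}\leq v_1\cdots v_{2n}\leq v_1^nv_n^n$ gives the estimate
$u_{2n}\leq\sqrt{v_1v_n}$ of \cite{LLQR}.

\section{Symbols which move the origin}\label{general}

\subsection{Reduction to the triangular case}

For $a\in\D$, we set $\kappa=\big(\frac{1+|a|}{1-|a|}\big)^{1/2}$ and:
\[
\sigma(z)=\frac{a-z}{1-\bar az}\,,\qquad
g(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}\,,\qquad Rf=f(0)-f(a)\,,
\]
where $Rf$ is viewed as a constant function. Then $\sigma$ is an involution of
$\D$, and we have $\sigma'=-g^2$, $g\circ\sigma=1/g$ and
$\|g\|_\infty=\|1/g\|_\infty=\kappa$. By a change of variable, the operators:
\[
U=M_gC_\sigma\ \text{ on }H^2,\qquad V=M_{g^2}C_\sigma\ \text{ on }\Berg,\qquad
W=C_\sigma+R\ \text{ on }\Dir
\]
are isometries. Each one is its own inverse, so they are unitary.

\begin{proof}[Proof of Theorem~\ref{theo main}, $2)$]
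Take $a=\phi(0)$, and set $\psi=\sigma\circ\phi$, $w=g\circ\phi$ and
$T=M_wC_\psi$. Then $\psi(0)=0$ and $\|w\|_\infty\leq\kappa$. Since
$C_\phi U=T$ and $C_\phi V=M_wT$, property (A) and Theorem~\ref{theo weights}
give:
\[
\Pi_n^{\Berg}(C_\phi)\leq\kappa^n\,\Pi_n^{\Berg}(T)
\leq\kappa^n\,\Pi_n^{H^2}(T)=\kappa^n\,\Pi_n^{H^2}(C_\phi)\,,
\]
and likewise:
\[
\Pi_n^{H^2}(C_\phi)=\Pi_n^{H^2}(T)\leq\kappa^n\,\Pi_n^{H^2}(C_\psi)
\leq\kappa^n\,\Pi_n^{\Dir}(C_\psi)\,.
\]

It remains to see that $\Pi_n^{\Dir}(C_\psi)\leq\Pi_n^{\Dir}(C_\phi)$, and we
may assume $C_\phi$ bounded on $\Dir$. The operator $A=C_\phi W=C_\psi+R$ fixes
the constants. Its matrix therefore satisfies \eqref{triang} with $d_0=r>1$ and
$d_k=1$ for $k\geq1$. Here $Df=f+(r-1)f(0)$, so $D$ commutes with $C_\psi$, and
$D^{-1}RD=R/r$. By Theorem~\ref{theo operators}:
\[
\Pi_n^{\Dir}(C_\psi+R/r)\leq\Pi_n^{\Dir}(A)=\Pi_n^{\Dir}(C_\phi)\,,
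\]
and we let $r$ tend to infinity.
\end{proof}

\subsection{An example}

\begin{proposition}
For the symbol $\sigma$, which sends $0$ to $a$, we have, for all $n\geq1$:
\[
\Pi_n^{\Berg}(C_\sigma)=\kappa^{2n},\qquad\Pi_n^{H^2}(C_\sigma)=\kappa^n,\qquad
\Pi_n^{\Dir}(C_\sigma)\leq\|C_\sigma\|_{\Dir\to\Dir}<\infty\,.
\]
Hence $\kappa^n$ cannot be replaced by ${\rm o}\,(\kappa^n)$ in either
inequality of \eqref{kappa}. In particular, if $a\neq0$, both inequalities of
\eqref{main} fail for $\phi=\sigma$ and $n$ large.
\end{proposition}

\begin{proof}
On $H^2$ and on $\Berg$, we have $a_j(M_h)=\|h\|_\infty$ for every polynomial
$h$ and every $j$. Indeed, $\|M_h\|\leq\|h\|_\infty$. On the other hand, the
normalized reproducing kernels $k_z$ satisfy $M_h^*k_z=\overline{h(z)}\,k_z$ and
tend weakly to $0$ as $|z|\to1$. So, for $S$ of finite rank:
\[
\|M_h-S\|\geq\limsup_{|z|\to1}\|(M_h-S)^*k_z\|=\|h\|_\infty\,.
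\]
The two equalities follow, since $C_\sigma=M_{1/g^2}V$ on $\Berg$ and
$C_\sigma=M_{1/g}U$ on $H^2$. On $\Dir$, we have $C_\sigma=W-R$ with $R$ of rank
at most one, so $a_j(C_\sigma)\leq1$ for $j\geq2$.
\end{proof}

\end{document}
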